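\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\rep}{\hat{\theta}}
\newcommand{\pass}{\mathsf{pass}}
\newcommand{\doubt}{\mathsf{doubt}}
\newcommand{\accuse}{\mathsf{accuse}}

\title{Strategic Stability Makes Exact Implementation\\ Robust to Information Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equilibrium refinements let a designer fully implement social choice functions that are not monotone, but a series of results shows that this power vanishes when the players' information is slightly perturbed. I show that under strategic stability it survives. Suppose there are at least three players, lotteries and transfers are available, and no type is redundant. Then every strictly incentive compatible social choice function is exactly implemented in stable equilibrium by a finite mechanism. Under every information perturbation of size $\eta$, every stable equilibrium of this mechanism errs with probability $O(\eta)$. Players may be uncertain of their own payoffs, and their signals may be arbitrarily correlated. Under complete information, the result covers every social choice function. By contrast, robust implementation in undominated or strict equilibrium requires Bayesian monotonicity. These results answer a question of Ball, Fudenberg, and Morris.
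\end{abstract}

\section{Introduction}

A designer who wants every equilibrium of a mechanism to produce the desired outcome is constrained by monotonicity \citep{Maskin,Jackson}. The classical remedy is to refine the solution concept, after which almost anything can be implemented \citep{MR,PS91}. The classical objection is that the remedy requires the designer to know the players' information exactly. A small chance that the players are mistaken about the state brings the unwanted equilibria back. \citet{CE} show this for undominated equilibrium, \citet{AFHKT} for subgame perfection, and \citet{BFM} for sequential equilibrium under incomplete information. The last paper ends by asking whether undominated equilibrium, strict equilibrium, or the strategic stability of \citet{KM} does any better in its setting. The underlying issue is whether any standard refinement can robustly take exact implementation beyond monotonicity.

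I show that strategic stability can, and that it goes almost as far as incentive compatibility allows. The environment has three or more players, finitely many types, and a common prior. Types may be correlated, values may be interdependent, and complete information is a special case. The designer can use lotteries and transfers. I assume that distinct types differ in their preferences at some order. Theorem~\ref{thm:main} constructs, for every strictly incentive compatible social choice function, a finite one-shot mechanism all of whose stable equilibria, pure or mixed, induce that function exactly. If the information structure is perturbed in any way by $\eta$ in total variation, then every stable equilibrium induces the right outcome with probability $1-O(\eta)$. The transfers that the mechanism adds can be made arbitrarily small, and none is paid in the unperturbed game. A stable equilibrium here can be any member of a \citet{Mertens} stable set, or of a Kohlberg--Mertens stable set that lies in one component of equilibria.

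The idea is as follows. The fragility proofs add rare types and let them sustain a bad equilibrium. To defeat sequential implementation, it is enough to find \emph{one} pattern of trembles under which the rare types do this. A stable set must survive \emph{every} pattern of trembles, so now the designer needs only one. I give each player a way to confess to having lied. A confession does not affect her own payoff unless the others tremble, but it invites an accusation. She can deter the accusation by retracting, that is, by confessing while also taking an option that the confessed type would refuse. Under one particular pattern of trembles, liars confess and no type retracts, however unusual its beliefs. Accusations then destroy every equilibrium with lying, whatever rare types have been added. Other trembles may lead a truthful player to confess, but she is willing to retract, and this protects the truthful equilibria.

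Theorem~\ref{thm:fragile} treats the other two refinements in the question. Robust implementation by a finite mechanism in undominated equilibrium, or in strict equilibrium, implies Bayesian monotonicity. This holds with the same lotteries and transfers, so these instruments alone do not account for the positive result.

After reviewing the literature, I illustrate the construction in a trading problem (Section~\ref{sec:example}). Sections~\ref{sec:setting} and~\ref{sec:perturb} set up the model. Section~\ref{sec:main} states the main theorem, Section~\ref{sec:other} covers the other refinements, and Section~\ref{sec:discussion} describes what remains open. Proofs are in the appendix.

\subsection{Related literature}

The closest paper is \citet{BFM}, whose model of information perturbations I adopt. They show that a mechanism that sequentially implements a rule violating Bayesian monotonicity has bad sequential equilibria under some arbitrarily small perturbations. Their theorem extends \citet{AFHKT}. For undominated equilibrium, \citet{PS89,PS91} obtain permissive results. \citet{CE} prove fragility under complete information and a restriction on preferences, and \citet{Kunimoto} shows how this conclusion depends on the notion of closeness. These robustness tests descend from \citet{FKL}.

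Existing positive results for non-monotone rules give something up. Some restrict the perturbations. \citet{CHKSW} and \citet{CKS} require that players keep knowing their own payoff types. \citet{EN} establish robustness of a bargaining protocol within a restricted class, and \citet{BFM} give examples for known payoff types and for conditionally independent signals. Others give up exactness. The mechanisms of \citet{AM92a,AM92b} are finite and solvable by strict dominance, hence robust, but each chooses a wrong outcome with a probability that does not vanish with the noise. \citet{Muller} and \citet{BC} show that forward induction, in the form of strong rationalizability, enlarges the scope of belief-free virtual implementation. To my knowledge, Theorem~\ref{thm:main} is the first general result that implements non-monotone rules exactly and withstands all small information perturbations. It does not concern the weaker notion of closeness used by \citet{OT}.

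I borrow several tools. The hierarchy of partitions, the elicitation scheme in Lemma~\ref{lem:elicit}, and the repeated reports with a small fine for the first inconsistency are due to \citet{AM92a,AM92b}; see also \citet{BMT}. Messages that matter to their sender only off the equilibrium path appear in \citet{AM94}, \citet{JPS}, and \citet{Sjostrom}. The argument that side bets go unused follows the no-trade logic of \citet{MS}. What is new is the combination of confession and retraction, and its use with stability.

\section{Motivating example}\label{sec:example}

The following problem is a variant of the buyer--seller example studied by \citet{AFHKT}. A buyer values a good at $v\in\{10,16\}$. The seller's cost is zero. A third player, the referee, cares only about money. All three observe $v$. The designer wants trade at price $8$ if $v=10$ and at price $12$ if $v=16$. Raising $v$ adds $6$ to the buyer's utility from sure trade and at most $6$ to her utility from anything else. So in any mechanism, an equilibrium with trade at price $8$ when $v=10$ is still an equilibrium when $v=16$.

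Consider a simultaneous-move mechanism. The buyer chooses \textsf{low}, \textsf{high}, or \textsf{exit}, and also whether to confess ($c=1$) or not ($c=0$). The seller chooses \textsf{pass}, \textsf{doubt}, \textsf{accuse}, or \textsf{insist}. The referee chooses \textsf{idle}, \textsf{up}, \textsf{down}, or \textsf{slip}. Unless the referee slips, the rules are these.
\begin{enumerate}
\item Trade takes place at price $8$ after \textsf{low}, at price $12$ after \textsf{high}, and not at all after \textsf{exit}.
\item If the seller accuses, the designer pays the buyer $8$ unless she chose \textsf{low}, and fines the seller $1$ if the buyer \emph{retracts}, meaning that she both confesses and exits.
\item If the seller insists and the buyer chose \textsf{low}, the buyer is fined $8$. The seller is fined $5$ if exactly one of \textsf{insist} and \textsf{high} is chosen.
\item The bets \textsf{up} and \textsf{down} each cost the referee $1$. After \textsf{up}, a seller who passed pays the referee $4c$. After \textsf{down}, a seller who doubted or accused pays the referee $8-64c$.
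\end{enumerate}
If the referee slips, these rules are suspended. The referee pays $1$, the seller receives $1$ if he accused, and trade occurs only if the buyer confessed. The price is then $14$ if she chose \textsf{exit} and $15$ otherwise. Slipping is strictly dominated, so in equilibrium confession is free.

\subsection{Equilibria}

Let $a$ be the probability that the seller accuses or insists, and let $\bar c$ be the probability of confession. Up to a common constant, the buyer's payoffs from \textsf{low}, \textsf{high}, and \textsf{exit} are
\[
v-8-8a,\qquad v-12,\qquad 0.
\]

Suppose $v=10$. The buyer never chooses \textsf{high}, so the seller never insists. The referee must be idle. Indeed, if $\bar c<1/8$, then \textsf{up} loses money, and any use of \textsf{down} would make the seller pass, so that \textsf{down} loses too. If $\bar c\ge1/8$, then \textsf{down} loses money, and any use of \textsf{up} would stop the seller from passing, so that \textsf{up} loses too.

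Now suppose the buyer sometimes exits. Then $a\ge1/4$, so $\bar c>0$, since otherwise \textsf{down} would be profitable. The seller is willing to accuse rather than doubt, so the buyer never retracts. She therefore mixes between exiting without confessing and confessing without exiting. This mixture is weakly dominated: moving the confession from one message to the other lowers the price after a slip and changes nothing else for her. Hence every undominated equilibrium has trade at price $8$ and no other payments.

Suppose $v=16$. The buyer never exits. The equilibria with \textsf{high}, \textsf{insist}, and \textsf{idle} give the desired outcome, and they form a component of their own because these three choices are strict best replies. There are also bad equilibria, as there must be. But let the referee slip with a small probability. Then the buyer confesses, and accusing is strictly better than doubting. If the buyer ever chose \textsf{low}, we would have $a\le1/2$, so the seller would pass with probability at least $1/2$. The referee would then bet \textsf{up}, and passing would not be optimal. So no bad equilibrium survives this tremble, and no bad component is stable.

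\subsection{Perturbations}

To protect a bad equilibrium, a perturbation would need a rare type of buyer who retracts, for instance one who believes that $v=10$. However rare she is, the fine she triggers would outweigh a vanishing chance of a slip and stop the seller from accusing. But suppose that all types of the referee slip with the same small probability. A buyer who is willing to confess must then have an expected value of at least $14$, so she strictly prefers \textsf{high} to \textsf{exit}. Thus no type retracts, under any information structure. This observation is the heart of the general proof.

\section{Implementation setting}\label{sec:setting}

\paragraph{Environment.}
There are $n\ge 2$ players. Player $i$ has a finite set $\Theta_i$ of payoff types, and $\Theta=\prod_i\Theta_i$. The common prior $\pi\in\Delta(\Theta)$ gives each payoff type positive probability. Its support $\Theta^+$ may be smaller than $\Theta$. There is a finite set $A$ of decisions, with utilities $u_i\colon A\times\Theta\to\R$. An \emph{outcome} is a lottery over decisions together with a transfer to each player, so the set of outcomes is $X=\Delta(A)\times\R^n$. For $x\in X$, the utility $u_i(x,\theta)$ is player $i$'s expected utility from the lottery plus her own transfer.

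\paragraph{Social choices.}
A social choice function (SCF) is a map $f\colon\Theta\to X$. An \emph{act} for player $i$ is a map $y\colon\Theta_{-i}\to X$. Its value to type $\theta_i$ is
\[
U_i(y\mid\theta_i)=\sum_{\theta_{-i}}\pi(\theta_{-i}\mid\theta_i)\,u_i(y(\theta_{-i}),\theta).
\]
The SCF $f$ is \emph{incentive compatible} if $U_i(f(\theta_i,\cdot)\mid\theta_i)\ge U_i(f(\theta_i',\cdot)\mid\theta_i)$ for all $i$ and all $\theta_i'\ne\theta_i$. It is \emph{strictly incentive compatible} if these inequalities are strict.

A \emph{deception} is a profile $\alpha$ of maps $\alpha_i\colon\Theta_i\to\Theta_i$ with $\alpha(\Theta^+)\subseteq\Theta^+$.

\begin{defn}[Bayesian monotonicity]\label{def:mono}
An SCF $f$ is \emph{Bayesian monotone} if, for every deception $\alpha$ such that $f\circ\alpha$ differs from $f$ somewhere on $\Theta^+$, there are a player $i$, a type $\bar\theta_i$, and an act $y$ with
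\begin{align*}
U_i(y\mid\theta_i)&\le U_i(f(\theta_i,\cdot)\mid\theta_i)\quad\text{for all }\theta_i,\\
U_i(y\circ\alpha_{-i}\mid\bar\theta_i)&>U_i\bigl((f\circ\alpha)(\bar\theta_i,\cdot)\mid\bar\theta_i\bigr).
\end{align*}
\end{defn}

With full support this is the condition of \citet{Jackson}. Under complete information it is Maskin monotonicity.

\paragraph{Redundant types.}
Following \citet{AM92b}, define partitions $\PP_i^h$ of $\Theta_i$ recursively. Let $\PP_i^0=\{\Theta_i\}$. Call an act \emph{$h$-measurable} if it depends on each opponent $j$'s type only through its cell in $\PP_j^h$. Two types of player $i$ share a cell of $\PP_i^{h+1}$ if they rank all $h$-measurable acts in the same way. The partitions become weakly finer as $h$ grows.

\begin{defn}[Non-redundancy]
The environment is \emph{non-redundant} if, for some $h$, every cell of every $\PP_i^h$ is a singleton.
\end{defn}

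It suffices that distinct types have distinct interim preferences over constant outcomes. When $|A|\ge2$, this holds for generic utilities.

\section{Information perturbations}\label{sec:perturb}

\paragraph{Information structures.}
As in \citet{BFM}, an \emph{information structure} $(T,t^*,\hat\pi)$ consists of finite type sets $T_i$, injections $t_i^*\colon\Theta_i\to T_i$, and a prior $\hat\pi\in\Delta(\Theta\times T)$ under which every type has positive probability. Player $i$ observes only $t_i$. Utilities depend only on the outcome and on $\theta$. The types $t_i^*(\theta_i)$ are called \emph{distinguished}. Let $\pi\otimes t^*$ be the distribution of $(\theta,t^*(\theta))$ when $\theta$ is drawn from $\pi$. The \emph{size} of the information structure is
\[
\eta=\|\hat\pi-\pi\otimes t^*\|_{\mathrm{TV}}.
\]
The structure of size zero is the \emph{baseline}. I impose no other restriction. In particular, the marginal of $\hat\pi$ on $\Theta$ need not be $\pi$.

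\paragraph{Stable equilibria.}
A \emph{finite mechanism} $(M,g)$ has finite message sets $M_i$ and an outcome function $g\colon M\to X$. Given an information structure, a strategy is a map $\sigma_i\colon T_i\to\Delta(M_i)$, and \emph{equilibrium} means Bayes--Nash equilibrium. An equilibrium is \emph{undominated} if no type's mixed message is weakly dominated for that type against the opponents' strategies. It is \emph{strict} if every type has a unique best reply.

A \emph{trembled game} is specified by numbers $\eps_i\in(0,1)$ and completely mixed strategies $\tau_i$. In it, a player who chooses $\sigma_i$ actually plays $(1-\eps_i)\sigma_i+\eps_i\tau_i$.

\begin{defn}[Stability]\label{def:stable}
A closed set $S$ of equilibria is \emph{stable} if:
\begin{enumerate}[label=(S\arabic*)]
\item for each neighborhood $V$ of $S$ there is $\bar\eps>0$ such that every trembled game with $\max_i\eps_i<\bar\eps$ has an equilibrium in $V$;
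\item $S$ lies in one connected component of the set of equilibria;
\item every equilibrium in $S$ is undominated.
\end{enumerate}
A \emph{stable equilibrium} is a member of some stable set.
\end{defn}

This definition is deliberately inclusive, which strengthens a theorem about all stable equilibria. \citet{Mertens} shows that every finite game has a stable set in his sense, and that each such set is connected, consists of perfect equilibria, and satisfies (S1). The stable sets of \citet{KM} are the minimal closed sets satisfying (S1). All of them satisfy (S3), and at least one satisfies (S2). Definition~\ref{def:stable} therefore covers all Mertens stable sets and all Kohlberg--Mertens stable sets within one component. This is so whether they are computed in the agent normal form or in the normal form, where a mixed strategy is identified with the strategy $\sigma_i$ that it induces. In particular, stable equilibria exist under every information structure.

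\paragraph{Robust implementation.}
The \emph{error} of a strategy profile is the ex-ante probability that the realized messages $m$ and state $\theta$ satisfy $g(m)\ne f(\theta)$. A wrong transfer counts as an error, however small it is.

\begin{defn}[Robust implementation]\label{def:robust}
A finite mechanism \emph{robustly implements} $f$ in stable equilibrium if it has a stable equilibrium in the baseline and, for each $\nu>0$, there is $\bar\eta>0$ such that every stable equilibrium under every information structure of size less than $\bar\eta$ has error at most $\nu$. Robust implementation in undominated or strict equilibrium is defined in the same way.
\end{defn}

Since the baseline has size zero, robust implementation includes exact full implementation under $\pi$.

\section{Robustness of stable implementation}\label{sec:main}

\begin{thm}[Robust stable implementation]\label{thm:main}
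Suppose that $n\ge3$ and the environment is non-redundant. Let $f$ be strictly incentive compatible, and let $\kappa>0$. There are a finite mechanism, all of whose outcomes lie within distance $\kappa$ of the convex hull of $f(\Theta)$, and constants $\bar\eta,C>0$ with the following property. For every information structure of size $\eta<\bar\eta$ and every stable equilibrium $\sigma$:
\begin{enumerate}[label=(\roman*)]
\item for each $\theta\in\Theta$, every message profile in the support of $\sigma(t^*(\theta))$ yields the lottery over decisions prescribed by $f(\theta)$;
\item the error of $\sigma$ is at most $C\eta$.
\end{enumerate}
In particular, the mechanism robustly implements $f$ in stable equilibrium.
\end{thm}

The mechanism and the constants are chosen before the perturbation, and they do not depend on how many types it has. If $f$ involves no transfers, then no transfer exceeds $\kappa$ in absolute value, on or off the equilibrium path.

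The proof has three steps. Call an equilibrium truthful if all distinguished types report honestly. First, the truthful equilibria are separated from the others by a gap, so each component of equilibria is either wholly truthful or contains no truthful equilibrium. Second, under one particular tremble all equilibria are truthful. By (S1) and (S2), every stable set is then truthful. Third, in a truthful undominated equilibrium, the enforcement apparatus is used only with probability $O(\eta)$.

For each possible lie, the mechanism contains a version of the confession, accusation, and bets from Section~\ref{sec:example}. The general case needs three more devices.
\begin{itemize}
\item Two types may differ only in how they rank acts that depend on the others' types. So the slip is replaced by a set of strictly dominated \emph{labels}. In the tremble that I use, each type sends a label that identifies it. The designer need not believe that players tremble in this way, because a stable set has to survive this tremble along with all the others.
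\item Accusations set off \emph{alarms}, which replace $f$ by a scheme that elicits the truth. An alarm that sounds only for some types could itself distort incentives. So the replacement is spread over a long chain of alarms, each triggered by the one before. The fraction that sound is then nearly independent of the types.
\item All of this is given a small weight. The remaining weight goes to repeated reports, tied to the first by small fines.
\end{itemize}

An environment has \emph{complete information} if each $\Theta_i$ is a copy of a finite set $\Omega$ of states, $\pi$ is supported on the diagonal, and any two states differ in some player's preferences over $X$. The designer's goal is then a map from $\Omega$ to $X$.

\begin{cor}[Complete information]\label{cor:complete}
With complete information and $n\ge3$, every $f\colon\Omega\to X$ is robustly implementable in stable equilibrium, by a finite mechanism whose outcomes are arbitrarily close to the convex hull of $f(\Omega)$.
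\end{cor}

\begin{proof}
If two states differ in player $j$'s preferences, then $\PP_j^1$ separates them. For $i\ne j$, a bet on $j$'s cell shows that $\PP_i^2$ separates them. So the environment is non-redundant. Extend $f$ to non-unanimous profiles by choosing $f(\omega)$ if $n-1$ players name $\omega$, choosing a fixed element of $f(\Omega)$ otherwise, and in both cases charging everyone a small fine. The extension is strictly incentive compatible, so Theorem~\ref{thm:main} applies.
\end{proof}

With full support, the theorem identifies the implementable SCFs up to the boundary of the incentive constraints.

\begin{cor}[Incentive compatibility is almost sufficient]\label{cor:dense}
Suppose that $n\ge3$, the environment is non-redundant, and $\pi$ has full support. Every SCF that is robustly implementable in stable equilibrium is incentive compatible. These SCFs include a relatively open and dense subset of the incentive compatible ones.
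\end{cor}

\begin{proof}
The first claim is the revelation principle. Strict incentive compatibility is an open condition. Lemma~\ref{lem:elicit} provides a strictly incentive compatible SCF $\psi$. If $f$ is incentive compatible, then $(1-\nu)f+\nu\psi$ is strictly so for every $\nu\in(0,1)$.
\end{proof}

\begin{rem}[Non-monotone rules with full support]
The theorem goes beyond Bayesian monotonicity under full support as well. Let players 1 and 2 have uniformly distributed types in $\{0,1\}$ that agree with probability $3/4$, and let player 3 have one type. Let $A=\{0,1\}^2$, with $u_i(a,\theta)=\theta_ia_i$ for $i=1,2$ and $u_3=0$. Let $f$ set $a_i=1-\theta_i$ and charge players 1 and 2 the amount $4$ when their types differ. The environment is non-redundant and $f$ is strictly incentive compatible. The deception that flips both types preserves $\pi$, so player 3 cannot expose it. Under this deception, type $\theta_i$ receives $a_i=\theta_i$. Her gain from switching to $y\circ\alpha_{-i}$ equals the gain of an honest type $1-\theta_i$ from switching to $y$, plus $(2\theta_i-1)(\bar a_i-\theta_i)\le0$, where $\bar a_i$ is the expected value of $a_i$ after the switch. Hence $f$ is not Bayesian monotone.
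\end{rem}

\begin{rem}[Disconnected sets]
A Kohlberg--Mertens stable set may meet several components, and I make no claim about all members of such a set. The proof does show that it contains an equilibrium satisfying (i) and (ii). So if all of its members induce the same distribution over states and outcomes, that distribution has error at most $C\eta$.
\end{rem}

\section{Other refinements}\label{sec:other}

\begin{thm}[Fragility of undominated and strict implementation]\label{thm:fragile}
If a finite mechanism robustly implements $f$ in undominated equilibrium, or in strict equilibrium, then $f$ is Bayesian monotone. This remains true if robustness is required only for information structures whose marginal on $\Theta$ is $\pi$.
\end{thm}

The theorem requires neither a third player nor non-redundancy. For strict equilibrium, the proof is a direct adaptation of the construction in \citet{BFM}: a type who follows a deception is given a small chance that her message is the correct one. For undominated equilibrium, I apply robustness twice. I first add rare types who know the state and take an undominated equilibrium of the resulting game, which must be close to a good one. I then embed that whole game as the rare event in a second perturbation. This is what removes the need for a restriction on preferences.

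The two theorems are consistent even though every strict equilibrium is stable. In the mechanism of Theorem~\ref{thm:main}, confessing never affects a player's own equilibrium payoff, in any state. No change in information can make that choice strict.

\section{Discussion}\label{sec:discussion}

Fragility to small changes in information is a property of particular refinements, rather than a general cost of going beyond monotonicity. Among sequential, undominated, strict, and stable equilibrium, only the last supports robust exact implementation of non-monotone rules. It does so even if the perturbation changes the distribution of payoff types, which answers a further question in \citet{BFM}.

The result has limits. Strict incentive compatibility excludes SCFs with binding constraints, including those that treat two types of a player identically and the one in the motivating example of \citet{BFM}. I do not know which of these boundary cases are implementable. I have also not treated correspondences or two-player mechanisms, although the third player in Theorem~\ref{thm:main} can be an outsider with a single type. The mechanism establishes a possibility and is not meant for practical use. Finally, it relies on players being indifferent to one another's transfers. Information perturbations preserve this indifference, but the arbitrary payoff perturbations of \citet{FKL} do not, and the theorem does not cover them.

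\appendix
\section{Proofs}

Square brackets around a statement denote its indicator. Sections~\ref{app:elicit}--\ref{app:finish} prove Theorem~\ref{thm:main}.

\subsection{Eliciting types}\label{app:elicit}

A \emph{test} is a triple $e=(j,r,s)$, where $r$ and $s$ are distinct payoff types of player $j$. It concerns the possibility that type $s$ reports $r$. Its \emph{level} is the least $h$ such that $\PP_j^h$ separates $r$ from $s$. Let $E$ be the set of tests. If $E$ is empty, a constant mechanism proves the theorem, so assume that it is not.

\begin{lem}[Elicitation]\label{lem:elicit}
There are $\gamma>0$, an SCF $\psi$, and acts $x_e,y_e$ for player $j$ such that the following hold for each test $e=(j,r,s)$ of level $h$.
\begin{enumerate}[label=(\alph*)]
\item The acts $x_e$ and $y_e$ are $(h-1)$-measurable, $U_j(x_e\mid r)=U_j(f(r,\cdot)\mid r)$, and
\[
U_j(x_e\mid r)-U_j(y_e\mid r)\ge\gamma,\qquad U_j(y_e\mid s)-U_j(x_e\mid s)\ge\gamma .
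\]
\item Consider the direct mechanism $\psi$ under $\pi$. If every opposing type that $s$ considers possible reports, perhaps randomly, within its own cell at level $h-1$, then type $s$ gains at least $\gamma$ by reporting $s$ rather than $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Types $r$ and $s$ rank some pair of $(h-1)$-measurable acts differently. Name them $x_e,y_e$ so that $U_j(x_e\mid\cdot)-U_j(y_e\mid\cdot)$ is larger at $r$ than at $s$. Add a constant transfer to $y_e$ to make this difference positive at $r$ and negative at $s$. Then add a common constant to both acts to obtain the equality in (a).

Let $\psi_e(\theta)=x_e(\theta_{-j})$ if $U_j(x_e\mid\theta_j)\ge U_j(y_e\mid\theta_j)$, and let $\psi_e(\theta)=y_e(\theta_{-j})$ otherwise. This depends only on the level-$h$ cell of $\theta_j$ and the level-$(h-1)$ cells of the other types. Let $\psi$ be a weighted average of the $\psi_e$, with weight proportional to $\zeta^{h}$ on each test of level $h$.

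In the situation of (b), changing the report from $r$ to $s$ does not affect the terms of level below $h$, or the level-$h$ terms of other players. It weakly improves each of player $j$'s own level-$h$ terms, and it improves $\psi_e$ by a fixed positive amount. The remaining terms have total weight of order $\zeta^{h+1}$. Take $\zeta>0$ small, and then take $\gamma$ small.
\end{proof}

\subsection{The mechanism}

\paragraph{Constants.}
Choose the unit of utility and money so that $|u_i(x,\theta)|\le1$ for all $i$, all $\theta$, and all $x$ in the ranges of $f$, $\psi$, and the acts $x_e,y_e$. Reduce $\gamma$ so that $\gamma\le1$ and every incentive constraint of $f$ holds with slack at least $\gamma$. Let $p=\min_{\theta\in\Theta^+}\pi(\theta)$ and $N=\max_i|\Theta_i|$.

Call payoff types of two different players \emph{adjacent} if they occur together with positive probability under $\pi$. Call the connected components of this graph \emph{islands}. Since $n\ge3$, every vertex lies on a triangle. Hence there is an integer $D\ge1$ such that any two vertices of an island, equal or not, are joined by a walk of each length at least $D$. Set
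\begin{gather*}
\beta=\frac{\gamma}{40n},\qquad \rho=\frac{p\beta}{N},\qquad L=\lceil D/\beta\rceil,\\
B_1=\frac{12}{\rho},\qquad B_2=\frac{2|E|B_1}{p},\qquad B_3=\frac{2B_2}{p},\qquad B_4=\frac{4B_3}{\rho}.
\end{gather*}
Three more constants, $\omega$, $\delta$, and $K$, are chosen below.

\paragraph{Messages.}
In test $e=(j,r,s)$, player $j$ is the \emph{subject}, player $j+1$ is the \emph{accuser}, and player $j+2$ is the \emph{referee}, with indices modulo $n$. These three players are distinct. Each player $i$ sends:
\begin{itemize}
\item an \emph{opening report} $\rep_i\in\Theta_i$ and further reports $\rep_i^1,\dots,\rep_i^K\in\Theta_i$;
\item \emph{alarms} $z_i^1,\dots,z_i^L\in\{0,1\}$;
\item $\lambda_i\in\{\varnothing\}\cup\Theta_i\cup\{\dagger\}$, where any value other than $\varnothing$ is called a \emph{label};
\item as the subject of $e$, a \emph{confession} $c_e\in\{0,1\}$ and an \emph{option} $o_e\in\{0,x,y\}$;
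\item as the accuser of $e$, a response $b_e\in\{\pass,\doubt,\accuse\}$;
\item as the referee of $e$, whether to place an \emph{up bet} and whether to place a \emph{down bet}.
\end{itemize}
For $e=(j,r,s)$, let $I_e=[\rep_j=r]$. The subject \emph{retracts} if $I_e=1$, $c_e=1$, and $o_e=x$. Let $Z_i^0=1$ if some test $e$ refereed by $i$ has $I_e=1$ and $b_e=\accuse$, and let $Z_i^0=0$ otherwise. For $\ell\ge1$, let $Z_i^\ell=\max_{i'\ne i}z_{i'}^\ell$. None of the variables $Z_i^\ell$ depends on player $i$'s own message.

\paragraph{Outcomes.}
The outcome $g(m)$ is a weighted average, in the convex set $X$, of the following \emph{slices}. The payments listed in a slice are added to its transfers, so they too are multiplied by its weight. Payments are to or from the designer unless stated otherwise.
\begin{enumerate}
\item \emph{Round slice $k$}, for $k=1,\dots,K$. The outcome is $f(\rep^k)$.

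\item \emph{Alarm slice $\ell$}, for $\ell=1,\dots,L$. The outcome is $\psi(\rep)$ if $z_1^\ell=1$ and $f(\rep)$ otherwise. Each player $i$ receives $z_i^\ell(B_1Z_i^{\ell-1}-3)$.

\item \emph{Option slice of $e=(j,r,s)$}. If $I_e=1$ and $o_e\ne0$, the outcome is $x_e(\rep_{-j})$ or $y_e(\rep_{-j})$ according to $o_e$, and the subject receives $B_2[b_e=\accuse]-1$. Otherwise the outcome is $f(\rep)$. In either case:
\begin{itemize}
\item An accuser who accuses receives $1$ if the subject sends a label, and pays $1$ if the subject retracts.
\item The referee pays $1$ for each bet placed. The accuser pays the referee
\begin{align*}
&B_4\,I_e\,c_e\,[b_e=\pass] &&\text{on an up bet},\\
&B_3\,I_e\,(1-2B_4c_e)\,[b_e\ne\pass] &&\text{on a down bet}.
\end{align*}
\end{itemize}

\item \emph{Confession slice of $e=(j,r,s)$}. If some opponent of $j$ sends no label, the outcome is $f(\rep)$. Suppose that they all send labels.
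\begin{itemize}
\item If $\lambda_{-j}\in\Theta_{-j}$, the outcome is $x_e(\lambda_{-j})$ if $c_e=0$ and $y_e(\lambda_{-j})$ if $c_e=1$.
\item If one of their labels is $\dagger$, the outcome is $f(\rep)$ and the subject pays $2c_e$.
\end{itemize}
In both of these cases, the subject also pays $c_e\bigl(\gamma/2-(\gamma/4)[o_e=x]\bigr)$.

\item \emph{Fine slice}. The outcome is $f(\rep)$. A player who sends a label pays $2|E|+1$. If $k$ is the first round with $\rep^k\ne\rep$, each player with $\rep_i^k\ne\rep_i$ pays $1$.
\end{enumerate}

Call the $2|E|+1$ slices of the last three kinds \emph{minor}. Utilities from minor slices are bounded in absolute value by some $B\ge1$ that does not depend on $K$. Let $\omega=\beta/(2B(2|E|+1))$. Give each alarm slice weight $\delta/L$ and each minor slice weight $\delta\omega$, where $0<\delta\le1/4$. Divide the remaining weight $W\ge1-2\delta$ equally among the round slices. The alarm and minor slices take values in a bounded set that does not depend on $\delta$ or $K$. So we can fix $\delta$ small enough that every outcome lies within $\kappa$ of the convex hull of $f(\Theta)$. Finally, let $K=\lceil4/(\delta\omega)\rceil$.

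Two facts follow at once. First, no change of message alters a player's total payoff from the minor slices by more than $\delta\beta$. Second, sending a label is strictly dominated for every type. Apart from the fine, a label affects its sender only through the confession slices of other subjects, and by at most $2$ in each.

\paragraph{The tremble and conventions.}
Fix an information structure of size $\eta$. Let $\tau_i^*$ be a pure strategy in which each distinguished type $t_i^*(\theta_i)$ sends the label $\theta_i$, every other type sends $\dagger$, and no type confesses. Its other components are arbitrary. For $\eps\ge0$, let $G^\eps$ be the game in which a player who chooses $\sigma_i$ actually plays $(1-\eps)\sigma_i+\eps\tau_i^*$. Thus $G^0$ is the game without trembles. Statements about what a type does refer to the chosen strategy $\sigma_i$.

I refer to a distinguished type by the corresponding payoff type. Such a type \emph{lies} if its opening report differs from that payoff type. A profile is \emph{truthful} if no distinguished type lies with positive probability.

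The notation $O(\cdot)$ hides constants that depend only on the environment and the mechanism. Each distinguished type has baseline probability at least $p$, so its beliefs are within $O(\eta)$ of its baseline beliefs in total variation. Up to $O(\eta+\eps)$, its expectations can therefore be computed as if the state were drawn from $\pi(\cdot\mid\theta_i)$, the opponents had the corresponding distinguished types, and nobody trembled. The next three lemmas hold whenever $\eta$ and $\eps$ are below a positive threshold that depends only on the environment and the mechanism.

\subsection{Truthful equilibria are isolated}

\begin{lem}[Alarms and lies]\label{lem:alarm}
Let $\sigma$ be an equilibrium of $G^\eps$, with $\eps\ge0$, and let $J$ be an island. No type in $J$ lies if either of the following holds:
\begin{enumerate}[label=(\alph*)]
\item every type in $J$ lies with probability at most $\beta$;
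\item some type in $J$ sounds alarm $1$ with probability one.
\end{enumerate}
\end{lem}

\begin{proof}
The choice of $z_i^\ell$ affects player $i$ only through alarm slice $\ell$. There it pays $B_1Z_i^{\ell-1}-3$ and changes the rest of her utility by at most $2$. Hence a type of player $i$
\begin{equation}\label{eq:alarm}
\begin{aligned}
&\text{surely sounds alarm $\ell$} &&\text{if }\Pr(Z_i^{\ell-1}=1)>5/B_1=5\rho/12,\\
&\text{never sounds alarm $\ell$} &&\text{if }\Pr(Z_i^{\ell-1}=1)<1/B_1,
\end{aligned}
\end{equation}
where probabilities are conditional on that type.

Let $\ell^*$ be the first alarm that some type in $J$ sounds with probability greater than $\beta$, and let $\ell^*=L+1$ if there is none. If a type sounds alarm $\ell<L$ with probability greater than $\beta$, then each adjacent type assigns probability at least $p\beta-O(\eta+\eps)$ to an opponent doing so. Since $p\beta\ge\rho$, that adjacent type surely sounds alarm $\ell+1$. Repeating this along walks shows that every type in $J$ surely sounds every alarm $\ell\ge\ell^*+D$.

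Let $w=L^{-1}\sum_\ell z_1^\ell$ and $\bar w=(L+1-\ell^*)/L$. Under the strategy of any type of player 1 in $J$,
\begin{equation}\label{eq:sync}
\Ex|w-\bar w|\le\beta+D/L\le2\beta .
\end{equation}

Suppose that a type $s\in J$ of player $j$ uses a message with opening report $r\ne s$. Change this report to $s$ and keep the rest of the message. Let $\Delta_f$ and $\Delta_\psi$ be the resulting random changes in $u_j(f(\rep),\theta)$ and $u_j(\psi(\rep),\theta)$. Both lie in $[-2,2]$. The round slices and player $j$'s alarm payments are unaffected. So her gain, divided by $\delta$, is at least
\[
\Ex\bigl(w\Delta_\psi+(1-w)\Delta_f\bigr)-\beta .
\]
We claim that this is at least
\begin{equation}\label{eq:gain}
w'\,\Ex\Delta_\psi+(1-w')\,\Ex\Delta_f-9\beta-O(\eta+\eps)
\end{equation}
for some constant $w'\in[0,1]$, and that we can take $w'=1$ if $\ell^*=1$. If $j\ne1$, take $w'=\bar w$ and use \eqref{eq:sync} together with $|\Delta_\psi-\Delta_f|\le4$. If $j=1$, then $w$ is fixed by her own message, so $w'=w$ works. If also $\ell^*=1$, then $w\ge1-D/L\ge1-\beta$, so $w'=1$ works as well.

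Under (a), the probability that some opponent lies is at most $n\beta+O(\eta+\eps)$. Against honest opponents, both $\Ex\Delta_f$ and $\Ex\Delta_\psi$ would be at least $\gamma$. So \eqref{eq:gain} is at least $\gamma-(4n+9)\beta-O(\eta+\eps)>0$. This contradicts equilibrium.

Under (b), we have $\ell^*=1$. Among all lies told with positive probability in $J$, choose one whose test $(j,r,s)$ has the lowest level $h$. Then every type in $J$ reports within its cell at level $h-1$. By Lemma~\ref{lem:elicit}(b), expression \eqref{eq:gain} with $w'=1$ is at least $\gamma-9\beta-O(\eta+\eps)>0$. This is again a contradiction.
\end{proof}

\subsection{The tremble eliminates lying}

\begin{lem}[Selection]\label{lem:select}
If $\eps>0$, every equilibrium of $G^\eps$ is truthful.
\end{lem}

\begin{proof}
Call a test $(j,r,s)$ \emph{frequent} if type $s$ gives the opening report $r$ with probability greater than $\beta/N$. If no test is frequent, Lemma~\ref{lem:alarm}(a) applies to every island and we are done. Otherwise, let $e=(j,r,s)$ be a frequent test of the lowest level $h$. Then every distinguished type, in every island, reports outside its level-$(h-1)$ cell with probability at most $\beta$. We derive a contradiction in four steps.

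\medskip\noindent\emph{Step 1: Type $s$ confesses.}
Define a function of the state and the opponents' types by
\[
Y=\begin{cases}
u_j(y_e(\theta'_{-j}),\theta)-u_j(x_e(\theta'_{-j}),\theta)&\text{if }t_{-j}=t^*_{-j}(\theta'_{-j})\text{ for some }\theta'_{-j},\\
-2&\text{otherwise.}
\end{cases}
\]
For each $t_j\in T_j$, let $\Lambda(t_j)=\Ex(Y\mid t_j)$. No type chooses to send a label. So all opponents of $j$ send labels exactly when they all tremble. This has probability $\eps^{n-1}$, independently of the state and the types. The confession $c_e$ affects player $j$ only through the confession slice of $e$. Holding the rest of her message fixed, type $t_j$'s gain from confessing is therefore exactly
\begin{equation}\label{eq:confess}
\delta\omega\,\eps^{n-1}\Bigl(\Lambda(t_j)-\frac\gamma2+\frac\gamma4[o_e=x]\Bigr).
\end{equation}
By Lemma~\ref{lem:elicit}(a), $\Lambda(t_j^*(s))\ge\gamma-O(\eta)>\gamma/2$. So type $s$ confesses with probability one.

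\medskip\noindent\emph{Step 2: No type in $T_j$ retracts.}
Suppose that $t_j$, distinguished or not, uses a message with $\rep_j=r$, $c_e=1$, and $o_e=x$. By \eqref{eq:confess}, $\Lambda(t_j)\ge\gamma/4$. Let
\[
Y'=u_j(y_e(\rep_{-j}),\theta)-u_j(x_e(\rep_{-j}),\theta),
\]
and condition on any state and type profile. If some opponent's type is not distinguished, then $Y'\ge-2=Y$. If all are distinguished, then with probability at least $1-n(\beta+\eps)$ they all report within their level-$(h-1)$ cells. In that case $Y'=Y$, because $x_e$ and $y_e$ are $(h-1)$-measurable. So, whatever the beliefs of $t_j$,
\[
\Ex(Y'\mid t_j)\ge\Lambda(t_j)-4n(\beta+\eps)\ge\frac\gamma4-\frac{\gamma}{10}-4n\eps .
\]
Switching $o_e$ from $x$ to $y$ gains $\delta\omega\,\Ex(Y'\mid t_j)$ in the option slice and loses $\delta\omega\,\eps^{n-1}\gamma/4$ in the confession slice. It has no other effect on player $j$. For small $\eps$ the switch is profitable, a contradiction.

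\medskip\noindent\emph{Step 3: The accuser accuses.}
The tremble $\tau_j^*$ never confesses, so by Step 2 retraction has probability zero. For every type of the accuser, $\accuse$ is then better than $\doubt$ by exactly $\delta\omega\eps$. So no type doubts.

Fix $\theta\in\Theta^+$ with $\theta_j=s$. Each type in this profile assigns it baseline probability at least $p$. Suppose that the accuser's type $\theta_{j+1}$ passes with probability at least $1/2$. By Step 1, the referee's type $\theta_{j+2}$ assigns probability at least $\rho/2-O(\eta+\eps)$ to the event that $I_e=c_e=1$ and $b_e=\pass$. Since $B_4\rho/2=2B_3>1$, that type surely places the up bet. Within the option slice, type $\theta_{j+1}$ then expects to pay at least $B_4\rho-O(\eta+\eps)=4B_3-O(\eta+\eps)$ if he passes, and at most $B_3$ if he accuses. So he does not pass, a contradiction. Hence type $\theta_{j+1}$ accuses with probability greater than $1/2$.

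\medskip\noindent\emph{Step 4: The alarm sounds.}
Type $\theta_{j+2}$ now assigns probability at least $\rho/2-O(\eta+\eps)>5\rho/12$ to $Z^0_{j+2}=1$. By \eqref{eq:alarm}, it surely sounds alarm 1. It lies in the same island as $s$, so by Lemma~\ref{lem:alarm}(b), type $s$ does not lie. This contradicts the choice of $e$.
\end{proof}

\subsection{Truthful undominated equilibria have the right outcome}

\begin{lem}[Exactness]\label{lem:exact}
Every truthful undominated equilibrium of $G^0$ satisfies conclusions (i) and (ii) of Theorem~\ref{thm:main}, for a constant $C$ that depends only on the environment and the mechanism.
\end{lem}

\begin{proof}
There are no trembles in $G^0$, so no label is ever sent.

\medskip\noindent\emph{Step 1: Distinguished types are honest in every round.}
Suppose that they are all honest in the rounds before $k$, and that type $\theta_i$ uses a message with $\rep_i^k\ne\theta_i$. Change this one report to $\theta_i$. Only round slice $k$ and the fine slice are affected. If she is fined after the change, then no opponent is inconsistent in rounds $1,\dots,k$, so she was also fined before it. Let $F$ be the event that all her opponents have distinguished types and one of them is dishonest in round $k$. On $F$, she is fined before the change and not after. Her gain is therefore at least
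\[
\delta\omega\Pr(F)+\frac WK\bigl(\gamma-4\Pr(F)-O(\eta)\bigr)\ \ge\ \frac WK\bigl(\gamma-O(\eta)\bigr)>0,
\]
where the first inequality uses $K\ge4/(\delta\omega)$. The claim follows by induction on $k$.

\medskip
For the next two steps, fix a test $e=(j,r,s)$. Among distinguished types of player $j$, we have $I_e=1$ exactly for type $r$. Let $\bar c$ be the probability that type $r$ chooses $c_e=1$.

\medskip\noindent\emph{Step 2: Bets are rare.}
Let $q$ be the ex-ante expected number of bets placed in test $e$. Let $P$ be the ex-ante expected net payment on them from the accuser to the referee, before weighting. Bets affect the referee only through these payments and the fees. The referee is free not to bet, so $P\ge q$.

The response $b_e$ affects the accuser only through the bet payments and the penalty for retraction. If $\bar c\le1/(2B_4)$, then by always passing he would pay in expectation at most $B_4\bar c\,q+O(\eta)\le q/2+O(\eta)$. If $\bar c>1/(2B_4)$, then by always doubting he would pay at most $O(\eta)$. Both bounds use the fact that, given the types, the subject and the referee randomize independently. Both strategies avoid the penalty. Hence $q\le P\le q/2+O(\eta)$, and so $q=O(\eta)$.

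\medskip\noindent\emph{Step 3: Type $r$ takes no option.}
Let $a$ be the probability that type $r$ assigns to $b_e=\accuse$. By Lemma~\ref{lem:elicit}(a), she strictly prefers $o_e=x$ to $o_e=y$. Her gain from $o_e=x$ over $o_e=0$ is
\begin{equation}\label{eq:option}
\delta\omega\bigl(B_2a-1+O(\eta)\bigr).
\end{equation}
Suppose that she chooses $o_e=x$ with positive probability. Then $a\ge1/B_2-O(\eta)$.

We first show that $\bar c>0$. By Step 2, each distinguished type of the referee declines the down bet with positive probability. So each expects the accuser's payment on that bet to be at most $1$. If $\bar c=0$, averaging over these types gives $B_3\,p\,a\le1+O(\eta)$. That is, $a\le1/(2B_2)+O(\eta)$, a contradiction.

Next, since $a>0$, some type of the accuser that occurs together with type $r$ under $\hat\pi$ accuses with positive probability. For that type, $\accuse$ differs from $\doubt$ only by the penalty for retraction. So type $r$ never retracts.

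It follows that type $r$ uses both a message with $(c_e,o_e)=(0,x)$ and a message with $(c_e,o_e)=(1,0)$. Take a small probability $\nu>0$ from each, and put it on the same message with $c_e$ reversed. For a fixed state and fixed opposing messages, player $j$'s payoff is the sum of three terms: one that does not involve $c_e$; one equal to $c_e$ times a number that does not depend on her message; and
\[
\delta\omega\,\frac\gamma4\,c_e\,[o_e=x]\,[\text{all opponents send labels}].
\]
The modification leaves the expectations of the first two terms unchanged. It raises the expectation of the third by $\nu\delta\omega\gamma/4$ if all opponents send labels, and by zero otherwise. So type $r$'s strategy is weakly dominated, a contradiction.

Thus type $r$ surely chooses $o_e=0$. By \eqref{eq:option}, $a\le1/B_2+O(\eta)$.

\medskip\noindent\emph{Step 4: No distinguished type sounds an alarm.}
By Step 3, for each test $e$, the ex-ante probability that $I_e=1$ and $b_e=\accuse$ is at most $1/B_2+O(\eta)$. So each distinguished type of each player $i$ assigns to $Z_i^0=1$ a probability of at most
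\[
\frac{|E|}{pB_2}+O(\eta)=\frac1{2B_1}+O(\eta).
\]
By \eqref{eq:alarm}, none sounds alarm 1. If no distinguished type sounds alarm $\ell$, then each assigns probability $O(\eta)$ to $Z_i^\ell=1$, so none sounds alarm $\ell+1$.

\medskip
At any type profile $t^*(\theta)$, every slice therefore equals $f(\theta)$, apart from the fees and payments on bets. These do not affect the lottery, which proves (i). An error requires either $t\ne t^*(\theta)$, which has probability at most $\eta$, or a bet, which has probability $O(\eta)$ by Step 2. This proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:finish}

Choose $\bar\eta$ below the thresholds in Lemmas~\ref{lem:alarm}--\ref{lem:exact}. Fix an information structure of size $\eta<\bar\eta$ and a stable set $S$.

Let $V$ be a closed neighborhood of $S$. Choose $\eps>0$ below both the bound in (S1) and the threshold in Lemma~\ref{lem:select}. Take completely mixed profiles converging to $\tau^*$. The corresponding trembled games, with every $\eps_i=\eps$, have equilibria in $V$. A limit point of these is an equilibrium of $G^\eps$ in $V$, and it is truthful by Lemma~\ref{lem:select}. The neighborhood $V$ was arbitrary, and both $S$ and the set of truthful profiles are compact. So $S$ contains a truthful equilibrium.

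By Lemma~\ref{lem:alarm}(a) with $\eps=0$, an equilibrium is truthful if and only if every distinguished type lies with probability less than $\beta$. The truthful equilibria are thus both closed and open in the set of equilibria. By (S2), every member of $S$ is truthful. By (S3) and Lemma~\ref{lem:exact}, every member of $S$ satisfies (i) and (ii). \qed

\subsection{Proof of Theorem~\ref{thm:fragile}}

Suppose that $f$ is not Bayesian monotone, and let $\alpha$ be a deception for which Definition~\ref{def:mono} fails. Let $(M,g)$ be a finite mechanism.

We begin with the standard observation of \citet{Jackson}: if $\sigma$ is a baseline equilibrium with zero error, then $\sigma\circ\alpha$ is also a baseline equilibrium. To see this, fix a message $m_i$ and let $y(\theta_{-i})\in X$ be the expected outcome of $m_i$ against $\sigma_{-i}(\theta_{-i})$. Since $\sigma$ is an equilibrium, $y$ satisfies the first inequality in Definition~\ref{def:mono}. So the second inequality fails for every $\bar\theta_i$. Since $\alpha(\Theta^+)\subseteq\Theta^+$, the profile $\sigma\circ\alpha$ induces $f\circ\alpha$ on $\Theta^+$. Hence $m_i$ is not a profitable deviation from it.

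\paragraph{Undominated equilibrium.}
Suppose that $(M,g)$ robustly implements $f$ in undominated equilibrium.

\medskip\noindent\emph{The first perturbation.}
Define an information structure $\mathcal I^\eta$ in which each player has a distinguished type for each of her payoff types and an \emph{expert} type for each $\theta\in\Theta^+$. Draw $\theta$ from $\pi$. With probability $1-\eta$, each player $i$ has type $\theta_i$. Otherwise, one uniformly chosen player $i$ receives a uniformly chosen type in $\Theta_i$, and all the others are experts for $\theta$. This structure has size at most $\eta$ and marginal $\pi$.

Let $\sigma^\eta$ be an undominated equilibrium under $\mathcal I^\eta$, for example a perfect equilibrium of the agent normal form \citep{Selten}. Along some sequence $\eta\to0$, the strategies of the distinguished types converge to a profile $\sigma$. It is a baseline equilibrium, and by robustness it has zero error. For small $\eta$ in this sequence,
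\[
\sigma_i'(\theta_i)=2\sigma_i^\eta(\theta_i)-\sigma_i(\theta_i)
\]
is a probability distribution for all $i$ and $\theta_i$. Now $\sigma_i^\eta(\theta_i)$ is the average of $\sigma_i(\theta_i)$ and $\sigma_i'(\theta_i)$. So both are best replies to $\sigma_{-i}^\eta$, and both are undominated, for type $\theta_i$ in $\mathcal I^\eta$.

\medskip\noindent\emph{The second perturbation.}
Define $\mathcal J^\eta$ with new distinguished types $t_i^*(\theta_i)$ as follows. In the \emph{main branch}, which has probability $1-\eta$, draw $\theta$ from $\pi$ and assign the types $t^*(\theta)$. In the \emph{rare branch}:
\begin{enumerate}
\item Draw a state and a profile of \emph{original types} from $\mathcal I^\eta$.
\item Attach an independent fair coin to each non-expert type $\theta_i$, making it $(\theta_i,0)$ or $(\theta_i,1)$.
\item Choose one player $i$ uniformly. If her type is $(\theta_i',0)$ with $\theta_i'\in\alpha_i(\Theta_i)$, replace it by $t_i^*(\theta_i)$, where $\theta_i$ is uniform on $\alpha_i^{-1}(\theta_i')$.
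\end{enumerate}
This structure also has size at most $\eta$ and marginal $\pi$.

Let $t_i^*(\theta_i)$ play $\sigma_i(\alpha_i(\theta_i))$, let $(\theta_i,0)$ play $\sigma_i(\theta_i)$, let $(\theta_i,1)$ play $\sigma_i'(\theta_i)$, and let experts play as in $\sigma^\eta$. The error of this profile is at least $(1-\eta)\min_{\theta\in\Theta^+}\pi(\theta)$. To reach a contradiction, it suffices to show that the profile is an undominated equilibrium.

Conditional on the rare branch, a player's final type determines her original type. Her belief about the state and the opponents' original types is that of her original type in $\mathcal I^\eta$. Given those types, the opponents' messages are distributed as under $\sigma^\eta$. So every type best replies conditional on the rare branch. Conditional on the main branch, the distinguished types best reply because $\sigma\circ\alpha$ is a baseline equilibrium. The profile is therefore an equilibrium.

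\medskip\noindent\emph{No strategy is dominated.}
From the viewpoint of any type in the rare branch, each opposing strategy profile in $\mathcal J^\eta$ induces a lottery over opposing strategy profiles in $\mathcal I^\eta$, and each profile in $\mathcal I^\eta$ arises in this way. The assigned strategies are undominated for the original types in $\mathcal I^\eta$. This gives:
\begin{quote}
$(*)$ If a deviation's gain conditional on the rare branch is nonnegative against all opposing strategies, then it is zero against all of them.
\end{quote}
Types that are not distinguished occur only in the rare branch, so their strategies are undominated.

Now suppose that a mixed message weakly dominates the strategy of $t_i^*(\theta_i)$. Let $d(m_{-i},\theta)$ be its gain against $m_{-i}$ in state $\theta$. Its expected gain is a positive combination of $d_1$, the gain conditional on the main branch, and $d_2$, the gain conditional on the rare branch. The term $d_1$ depends only on the strategies of distinguished opponents. The term $d_2$ depends only on those of the other types, since at most one player's type is replaced. Both terms are nonpositive at the equilibrium. Varying one group of strategies at a time, dominance implies that $d_1\ge0$ and $d_2\ge0$ against all opposing strategies. By $(*)$, $d_2$ is identically zero.

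Fix $\theta\in\Theta^+$. Our type assigns positive probability to the event that the state is $\theta$ and all opponents are experts for $\theta$, and she meets those experts in no other event. Varying their messages shows that $d(m_{-i},\theta)$ does not depend on $m_{-i}$. Hence $d_1$ is constant. It is zero at the equilibrium, so it is zero everywhere. The deviation never yields a strict gain, a contradiction.

\paragraph{Strict equilibrium.}
Suppose that $(M,g)$ robustly implements $f$ in strict equilibrium. Then the baseline has a strict equilibrium $\sigma$ with zero error. Construct $\mathcal J^\eta$ and the strategies as above, with the baseline in place of $\mathcal I^\eta$ and with $\sigma^\eta=\sigma'=\sigma$. Conditional on the rare branch, which every type considers possible, each type's message is its unique best reply. Conditional on the main branch, it is a best reply. So the profile is a strict equilibrium for every $\eta\in(0,1)$, and its error does not vanish as $\eta\to0$. This contradicts robustness. \qed

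\begin{thebibliography}{99}\small

\bibitem[Abreu and Matsushima(1992a)]{AM92a}
Abreu, D. and H. Matsushima (1992a): ``Virtual Implementation in Iteratively Undominated Strategies: Complete Information,'' \emph{Econometrica}, 60, 993--1008.

\bibitem[Abreu and Matsushima(1992b)]{AM92b}
Abreu, D. and H. Matsushima (1992b): ``Virtual Implementation in Iteratively Undominated Strategies: Incomplete Information,'' mimeo, Princeton University.

\bibitem[Abreu and Matsushima(1994)]{AM94}
Abreu, D. and H. Matsushima (1994): ``Exact Implementation,'' \emph{Journal of Economic Theory}, 64, 1--19.

\bibitem[Aghion et~al.(2012)]{AFHKT}
Aghion, P., D. Fudenberg, R. Holden, T. Kunimoto, and O. Tercieux (2012): ``Subgame-Perfect Implementation under Information Perturbations,'' \emph{Quarterly Journal of Economics}, 127, 1843--1881.

\bibitem[Ball et~al.(2026)]{BFM}
Ball, I., D. Fudenberg, and S. Morris (2026): ``The Robustness of Sequential Implementation under Information Perturbations,'' arXiv preprint, September 2026.

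\bibitem[Battigalli and Catonini(2026)]{BC}
Battigalli, P. and E. Catonini (2026): ``Monotonicity and Robust Implementation under Forward-Induction Reasoning,'' \emph{Econometrica}, 94, 505--536.

\bibitem[Bergemann et~al.(2017)]{BMT}
Bergemann, D., S. Morris, and S. Takahashi (2017): ``Interdependent Preferences and Strategic Distinguishability,'' \emph{Journal of Economic Theory}, 168, 329--371.

\bibitem[Chen et~al.(2023a)]{CHKSW}
Chen, Y.-C., R. Holden, T. Kunimoto, Y. Sun, and T. Wilkening (2023a): ``Getting Dynamic Implementation to Work,'' \emph{Journal of Political Economy}, 131, 285--387.

\bibitem[Chen et~al.(2023b)]{CKS}
Chen, Y.-C., T. Kunimoto, and Y. Sun (2023b): ``Continuous Implementation with Payoff Knowledge,'' \emph{Journal of Economic Theory}, 209, 105624.

\bibitem[Chung and Ely(2003)]{CE}
Chung, K.-S. and J. C. Ely (2003): ``Implementation with Near-Complete Information,'' \emph{Econometrica}, 71, 857--871.

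\bibitem[Echenique and N\'u\~nez(2026)]{EN}
Echenique, F. and M. N\'u\~nez (2026): ``Compromise by `Multimatum','' arXiv:2601.21275.

\bibitem[Fudenberg et~al.(1988)]{FKL}
Fudenberg, D., D. M. Kreps, and D. K. Levine (1988): ``On the Robustness of Equilibrium Refinements,'' \emph{Journal of Economic Theory}, 44, 354--380.

\bibitem[Jackson(1991)]{Jackson}
Jackson, M. O. (1991): ``Bayesian Implementation,'' \emph{Econometrica}, 59, 461--477.

\bibitem[Jackson et~al.(1994)]{JPS}
Jackson, M. O., T. R. Palfrey, and S. Srivastava (1994): ``Undominated Nash Implementation in Bounded Mechanisms,'' \emph{Games and Economic Behavior}, 6, 474--501.

\bibitem[Kohlberg and Mertens(1986)]{KM}
Kohlberg, E. and J.-F. Mertens (1986): ``On the Strategic Stability of Equilibria,'' \emph{Econometrica}, 54, 1003--1037.

\bibitem[Kunimoto(2010)]{Kunimoto}
Kunimoto, T. (2010): ``How Robust Is Undominated Nash Implementation?'' working paper.

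\bibitem[Maskin(1999)]{Maskin}
Maskin, E. (1999): ``Nash Equilibrium and Welfare Optimality,'' \emph{Review of Economic Studies}, 66, 23--38.

\bibitem[Mertens(1989)]{Mertens}
Mertens, J.-F. (1989): ``Stable Equilibria---A Reformulation. Part I. Definition and Basic Properties,'' \emph{Mathematics of Operations Research}, 14, 575--625.

\bibitem[Milgrom and Stokey(1982)]{MS}
Milgrom, P. and N. Stokey (1982): ``Information, Trade and Common Knowledge,'' \emph{Journal of Economic Theory}, 26, 17--27.

\bibitem[Moore and Repullo(1988)]{MR}
Moore, J. and R. Repullo (1988): ``Subgame Perfect Implementation,'' \emph{Econometrica}, 56, 1191--1220.

\bibitem[M\"uller(2016)]{Muller}
M\"uller, C. (2016): ``Robust Virtual Implementation under Common Strong Belief in Rationality,'' \emph{Journal of Economic Theory}, 162, 407--450.

\bibitem[Oury and Tercieux(2012)]{OT}
Oury, M. and O. Tercieux (2012): ``Continuous Implementation,'' \emph{Econometrica}, 80, 1605--1637.

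\bibitem[Palfrey and Srivastava(1989)]{PS89}
Palfrey, T. R. and S. Srivastava (1989): ``Mechanism Design with Incomplete Information: A Solution to the Implementation Problem,'' \emph{Journal of Political Economy}, 97, 668--691.

\bibitem[Palfrey and Srivastava(1991)]{PS91}
Palfrey, T. R. and S. Srivastava (1991): ``Nash Implementation Using Undominated Strategies,'' \emph{Econometrica}, 59, 479--501.

\bibitem[Selten(1975)]{Selten}
Selten, R. (1975): ``Reexamination of the Perfectness Concept for Equilibrium Points in Extensive Games,'' \emph{International Journal of Game Theory}, 4, 25--55.

\bibitem[Sj\"ostr\"om(1994)]{Sjostrom}
Sj\"ostr\"om, T. (1994): ``Implementation in Undominated Nash Equilibria without Integer Games,'' \emph{Games and Economic Behavior}, 6, 502--511.

\end{thebibliography}
\end{document}
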